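\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\inc}{\mathrm{in}}
\newcommand{\tQ}{\tilde{Q}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bl}{\boldsymbol{\ell}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rk}{rk}

\title{Homology operations for $E_n$--ring spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

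\begin{document}

\begin{abstract}
An $E_n$--ring space has an additive $E_\infty$-structure and a multiplicative $E_n$-structure. For $n=\infty$, their interaction in mod $p$ homology is described by the mixed Adem relations and the mixed Cartan formula, which Lahtinen has recast in terms of his $E$-operations. We extend these results to every $n$ and every prime, including the Browder bracket and Cohen's top operation. The mixed Adem relations remain as simple as for $n=\infty$. The mixed Cartan formula for the top operation acquires a correction term, which we compute explicitly and show to be nonzero for all $p$ and all $2\leq n<\infty$. We also prove that our relations are complete: together with the known relations for the two structures separately, they present the homology of free $E_n$--ring spaces and of their group completions.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
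\tableofcontents

\section{Introduction}

Ring spectra are often commutative only up to a finite level of coherence. The Thom spectrum of an $n$-fold loop map is an $E_n$--ring spectrum, and the Brown--Peterson spectrum is $E_4$ \cite{BM} but, at the prime $2$, not $E_{12}$ \cite{LawBP}. The zeroth space of an $E_n$--ring spectrum is an \emph{$E_n$--ring space}: it has an additive $E_\infty$-structure and a multiplicative $E_n$-structure, and the second distributes over the first. The free $E_\infty$-space on an $E_n$-space is an example without additive inverses.

Each of the two structures acts on the mod $p$ homology of such a space, and each action by itself is well understood. The additive structure gives a product $xy$ and Dyer--Lashof operations $Q^s$ \cite[Chapter~I]{CLM}. The multiplicative structure gives a product $x\circ y$, a Browder bracket $\{x,y\}$, and operations $\tQ^s$ defined in a range of degrees which ends with Cohen's non-additive top operation $\xi$ \cite[Chapter~III]{CLM}. For $n=\infty$, the two actions are related by the mixed Cartan formula and the mixed Adem relations \cite[Chapter~II]{CLM}. Lahtinen \cite{Lah} replaced the two families of Dyer--Lashof operations by two actions $\circ$ and $\sharp$ of the ring $\cR=\bigoplus_k H_*(\Sigma_k)$, determined by what he calls $E$-operations. He showed that the mixed Adem relations then reduce to
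\begin{equation}\label{eq:lah}
r_1\mathbin{\sharp}(r_2\circ x)=\sum\pm(r_1'\mathbin{\sharp}r_2)\circ(r_1''\mathbin{\sharp}x).
\end{equation}
Our aim is to determine the interaction of the two structures completely, for all $n$ and $p$. Developing homology operations for $E_n$--ring spaces is among the problems posed at the end of Lawson's survey \cite{LawSurvey}.

For finite $n$, the $\sharp$-operations carry too little information. They do not include the bracket, and those of arity $p$ raise degrees by at most $(n-1)(p-1)$, whereas $\tQ^s$ multiplies degrees by at least $p$. We therefore use $E$-operations on the additive side only. The mixed Adem relations (Theorem~\ref{thm:adem}) then read
\[
\{r\circ x,y\}=\pm\, r\circ\{x,y\},\qquad
\tQ^s(r\circ x)=\sum_{i+j=s}\tQ^i(r)\circ\tQ^j(x)
\]
for all $r\in\cR$, with no correction even for the top operation.

The mixed Cartan formula is harder. It takes the form
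\[
\tQ^s(xy)=\sum\sum_{i+j+k=s}\tQ^i(x')\;Q^j\bigl(w_*(x''\otimes y')\bigr)\;\tQ^k(y'')\;+\;\delta D
\]
(Theorem~\ref{thm:cartan}). Here $w$ is the map given by the polynomial $\frac1p((a+b)^p-a^p-b^p)$, and $\delta$ is $1$ for the top operation and $0$ otherwise. The new term $D$ is an explicit expression in the coproduct, the two products and the bracket. Its coefficients are given by hook lengths of trees (Proposition~\ref{prop:omega}), and it is nonzero for every $p$ and every finite $n\geq2$ (Proposition~\ref{prop:sharp}). Theorem~\ref{thm:complete} shows that no further relations between the two structures are needed.

There are five further sections. Section~\ref{sec:ring} fixes the setting. In section~\ref{sec:ops}, we construct the classes which define the operations $\tQ^s$ and compute their coproducts. Sections~\ref{sec:adem} and~\ref{sec:cartan} contain the mixed Adem relations and the mixed Cartan formulas, and section~\ref{sec:free} contains the completeness theorem.

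The theory for $n=\infty$ goes back to Madsen \cite{Mad}, Tsuchiya \cite{Tsu} and May \cite[Chapter~II]{CLM}, who also treats free objects \cite[\S II.4]{CLM}. We know of no earlier treatment for $2\leq n<\infty$. The idea behind section~\ref{sec:adem}, that the map defining the additive $E$-operations is multiplicative, is Lahtinen's \cite[Corollary~81]{Lah}. Section~\ref{sec:cartan} begins, as does May's proof of \cite[Theorem~II.2.5]{CLM}, by sorting the terms of a product of $p$ binomials into orbits. The new ingredients are the computations of equivariant diagonals of configuration spaces in Lemmas~\ref{lm:coprod} and~\ref{lm:diag}. They rest on the freeness property behind Cohen's vanishing theorem \cite[\S III.8]{CLM}; see also \cite{BLZ}. Correction terms involving brackets also occur in Cohen's formula for $\xi(x\circ y)$ \cite[Theorem~III.1.3]{CLM}.

\subsection*{Notations and conventions}
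We fix a prime $p$ and take coefficients in $\F_p$. Modifications for $p=2$ appear in square brackets. Homology classes are homogeneous, $|x|$ is the degree of $x$, and we follow the Koszul sign rule. We write $\psi(x)=\sum x'\otimes x''$ for the coproduct, $\varepsilon$ for the counit, and $P^i_*$, $\beta$ for the Steenrod operations in homology.

Let $I=\{1,\ldots,p\}$, let $\pi\leq\Sigma_p$ be generated by $t=(1\,2\cdots p)$, and let $\Sigma_{p-1}\leq\Sigma_p$ be the stabilizer of $1$. If $z$ ranges over a $\pi$-set, then $\sum_{[z]}$ denotes a sum over one representative of each \emph{free} orbit. We assume $2\leq n\leq\infty$, leaving the easy case $n=1$ to Remark~\ref{rk:one}, and put
\[
N=(n-1)(p-1).
\]
For $n=\infty$, the bracket is zero, there is no top operation, and all statements concerning degree $N$ are to be ignored.

\section{\texorpdfstring{$E_n$}{En}--ring spaces}\label{sec:ring}

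This section collects the definitions and known results that we need. Our operads $\mathcal O$ are reduced, and each $\mathcal O(k)$ has the equivariant homotopy type of a free $\Sigma_k$-CW complex. An $E_n$-operad is one weakly equivalent to the little $n$-cubes operad.

We fix an $E_\infty$-operad $\cC$ and an $E_n$-operad $\cG$ which acts on $\cC$ in the sense of \cite[Definition~4.2]{MayBi}. The action consists of maps $\lambda\colon\cG(k)\times\prod_i\cC(B_i)\to\cC(\prod_iB_i)$ for finite sets $B_1,\ldots,B_k$.

\begin{definition}
An \emph{$E_n$--ring space} is a space $X$ with an action $\theta$ of $\cC$ and an action $\mu$ of $\cG$ such that
\begin{equation}\label{eq:dist}
\mu\Bigl(g;\bigl(\theta(c_i;(x_{i,b})_{b\in B_i})\bigr)_i\Bigr)
=\theta\Bigl(\lambda(g;(c_i)_i);\bigl(\mu(g;(x_{i,b_i})_i)\bigr)_{(b_i)\in\prod B_i}\Bigr).
\end{equation}
\end{definition}

Write $C$ and $G$ for the associated monads on unbased spaces. If $M$ is a $\cG$-space, then $CM$ is an $E_n$--ring space, and $CGZ$ is the free $E_n$--ring space on a space $Z$ \cite[Proposition~10.1]{MayBi}. Zeroth spaces of $E_n$--ring spectra are obtained by taking $\cC$ to be the Steiner operad and $\cG$ the product of the little $n$-cubes and linear isometries operads; see \cite{MayWhat}.

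\begin{remark}
No generality would be gained by allowing $\cC$ to be an $E_m$-operad with $m$ finite. Fix $g\in\cG(2)$, and define $\cC(k)^2\to\cC(k)$ by forming $\lambda(g;c_1,c_2)$ and deleting the inputs $(i,j)$ with $i\neq j$. By the axioms of an action, $\lambda(g;c_1,c_2)$ is the operadic composite of $\lambda(g;c_1,1)$ with $k$ copies of $\lambda(g;1,c_2)$, and $\lambda(g;-,1)$ is homotopic to the identity. As $\cC(1)$ is contractible, our map is homotopic to the first projection. By symmetry it is also homotopic to the second, so $\cC(k)$ is contractible.
\end{remark}

From now on $X$ is an $E_n$--ring space. We denote the additive product and unit by $xy$ and $1$, and the multiplicative ones by $x\circ y$ and $[1]$. As in \cite[Theorem~78]{Lah}, the case $k=2$ of \eqref{eq:dist} gives
\begin{equation}\label{eq:semiring}
(xy)\circ z=\sum(-1)^{|y||z'|}(x\circ z')(y\circ z''),\qquad 1\circ z=\varepsilon(z)1
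\end{equation}
in $H_*(X)$. The map
\begin{equation}\label{eq:action}
\circ\colon C(\pt)\times X\longrightarrow X,\qquad ([c],x)\longmapsto\theta(c;x,\ldots,x)
\end{equation}
induces an action $r\circ x$ of $\cR=H_*(C(\pt))=\bigoplus_kH_*(\Sigma_k)$ on $H_*(X)$. Let $e_d\in H_d(\pi)$ be the standard generator, let $E^0_k\in H_*(\Sigma_p)$ be the image of $e_{2k(p-1)}$ [of $e_k$], and for $p$ odd let $E^1_k=\beta E^0_k$. By \cite[Proposition~6]{Lah},
\begin{equation}\label{eq:EQ}
(-1)^kE^0_k\circ x=\sum_{i\geq0}Q^{k+i}P^i_*x .
\end{equation}

For $b\in H_*(\cG(k))$, put $b(x_1,\ldots,x_k)=\mu_*(b\times x_1\times\cdots\times x_k)$. The fundamental class $\iota$ of $\cG(2)\simeq S^{n-1}$ defines the bracket $\{x,y\}=\iota(x,y)$, which satisfies $\{y,x\}=(-1)^{n+|x||y|}\{x,y\}$. By Cohen's theorem \cite[Chapter~III]{CLM}, \cite{Sin}, the operad $H_*(\cG)$ is the Poisson operad, generated by $[1]$, $\circ$ and the bracket.

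Put $F=\cG(p)$. For finite $n$, Cohen's theorem gives a decomposition
\begin{equation}\label{eq:partitions}
H_*(F)=\bigoplus_U H_U
\end{equation}
over the partitions $U$ of $I$. The summand $H_U$ is spanned by the $\circ$-products of iterated brackets, one in the variables of each block of $U$. It lies in degree $(n-1)\rk U$, where $\rk U$ is $p$ minus the number of blocks, and $\sigma H_U=H_{\sigma U}$ for $\sigma\in\Sigma_p$. The top group $H_N(F)$ is the free $\F_p[\Sigma_{p-1}]$-module on the class $b_0$ given by
\[
b_0(x_1,\ldots,x_p)=\{\cdots\{\{x_1,x_2\},x_3\},\ldots,x_p\}.
\]
The only partitions fixed by $\pi$ are those of rank $0$ and $p-1$. Hence
\begin{equation}\label{eq:free}
H_d(F)\text{ is a free $\F_p[\pi]$-module for }0<d<N.
\end{equation}

\section{The multiplicative operations}\label{sec:ops}

In this section, we define the operations $\tQ^s$ using equivariant homology classes of $F$ chosen so that their coproducts can be computed.

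For a $\pi$-space $B$, write $B_{h\pi}=E\pi\times_\pi B$ and $H^\pi_*(B)=H_*(B_{h\pi})$. Let $\rho\colon H^\pi_*(B)\to H_*(\pi)$ be induced by the projection, let $\tr\colon H^\pi_*(B)\to H_*(B)$ be the transfer, and let $\bar b\in H_*^\pi(B)$ be the image of $b\in H_*(B)$. Then $\tr\bar b=\Nm b$, where $\Nm=1+t+\cdots+t^{p-1}$.

Classes $a\in H^\pi_*(B)$ and $y\in H_*(Y)$ determine a class $a\wr y\in H^\pi_*(B\times Y^p)$. It is represented by the shuffle product of a representative of $a$ with $p$ copies of a cycle representing $y$. It is linear in $a$ and natural in $B$ and $Y$, and $\bar b\wr y=\overline{b\times y\times\cdots\times y}$. We use three standard properties. They follow from the symmetry of the shuffle map and a chain equivalence $H_*(Y)\to C_*(Y)$; compare \cite[\S1]{MaySt}.

\begin{itemize}
\item[(W1)] Fix a basis of $H_*(Y)$. Then $H^\pi_*(B\times Y^p)$ is the direct sum of the subspaces $H^\pi_*(B)\wr y$, for $y$ in the basis, and of the span of the classes $\overline{b\times y_1\times\cdots\times y_p}$ in which the basis elements $y_i$ are not all equal. The transfer is injective on this last summand.
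\item[(W2)] If $(y_\ell)_{\ell\in L}$ is a finite family of classes of equal degree, then
\[
a\wr\sum_\ell y_\ell=\sum_\ell a\wr y_\ell+\sum_{[\bl]}\overline{\tr a\times y_{\ell_1}\times\cdots\times y_{\ell_p}},
\qquad \bl=(\ell_1,\ldots,\ell_p)\in L^p.
\]
\item[(W3)] Suppose $a\in H^\pi_*(B_1\times B_2)$ has image $\sum a'\otimes a''$ in $H^\pi_*(B_1)\otimes H^\pi_*(B_2)$. Then $a\wr(y_1\times y_2)$ has image $\sum\pm(a'\wr y_1)\otimes(a''\wr y_2)$ in $H^\pi_*(B_1\times Y_1^p)\otimes H^\pi_*(B_2\times Y_2^p)$. The same holds for more factors.
\end{itemize}
For $p$ odd, put $m=(p-1)/2$. The sign in (W3) is $(-1)^{m|y_1||y_2|}$ when $a'$ and $a''$ have even degree.

\emph{Below, the subscripts of $e_d$, $v_d$ and $a_d$ are even if $p$ is odd.} Let $v_d\in H^d(\pi)$ be dual to $e_d$. Then $\psi(e_d)=\sum e_{d_1}\otimes e_{d_2}$, summed over $d_1+d_2=d$, and $v_{d_1}\cap e_d=e_{d-d_1}$.

\begin{lemma}\label{lm:classes}
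For $0<d\leq N$, the kernel of $\rho\colon H^\pi_d(F)\to H_d(\pi)$ consists of the classes $\bar b$. There are classes $a_d\in H^\pi_d(F)$, $0\leq d\leq N$, with $\rho(a_d)=e_d$ and the following properties.
\begin{enumerate}
\item[(i)] $\tr a_d=0$ for $d<N$, and $\sigma\tr a_N=\sgn(\sigma)^{n-1}\tr a_N$ for $\sigma\in\Sigma_p$.
\item[(ii)] If $p$ is odd and $x$ is a homology class of a $\cG$-space, then $\mu_*(a_d\wr x)=0$ unless $d\equiv|x|(p-1)$ modulo $2(p-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $n<\infty$, and consider the spectral sequence $H_*(\pi;H_*(F))\Rightarrow H^\pi_*(F)$. By \eqref{eq:free}, it is concentrated on the two axes in total degrees at most $N$. For $0<d<N$, the norm is injective on the coinvariants $H_d(F)_\pi$. These therefore inject into $H^\pi_d(F)$ and receive no differential. Thus $\rho$ is onto in degrees at most $N$ and has the stated kernel.

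For $p$ odd, the normalizer of $\pi$ in $\Sigma_p$ is generated by $\pi$ and a $(p-1)$-cycle $\gamma$. We have $\gamma e_d=k^{d/2}e_d$ for a generator $k$ of $\F_p^\times$, and $\sgn\gamma=-1=k^m$. In particular $\gamma e_N=\sgn(\gamma)^{n-1}e_N$.

For any $p$, consider the composite of projection and transfer
\[
H^\pi_N(F)\longrightarrow H^{\Sigma_p}_N(F;\sgn^{n-1})\longrightarrow H^\pi_N(F).
\]
By the double coset formula, it covers multiplication by $p-1$ on $H_N(\pi)$. Let $a_N$ be the image of a lift of $-e_N$, and put $a_d=v_{N-d}\cap a_N$. Then $\rho(a_d)=e_d$. For $d<N$, the class $v_{N-d}$ pulls back to zero on $F$, so $\tr a_d=0$. Since $a_N$ is transferred from $\Sigma_p$, the rest of (i) holds.

For the same reason $\gamma a_N=k^{N/2}a_N$ when $p$ is odd, and hence $\gamma a_d=k^{d/2}a_d$. As $\mu$ is $\gamma$-invariant, we get $\mu_*(a_d\wr x)=(-1)^{|x|}k^{d/2}\mu_*(a_d\wr x)$, which proves (ii). For $n=\infty$, take $a_d=e_d$; the proof of (ii) is unchanged.
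\end{proof}

For $p$ odd and $\epsilon\in\{0,1\}$, let $\nu(2j+\epsilon)=(-1)^j(m!)^\epsilon$. Since $(m!)^2=(-1)^{m+1}$ in $\F_p$,
\begin{equation}\label{eq:nu}
\nu(q_1+q_2)=(-1)^{mq_1q_2}\nu(q_1)\nu(q_2).
\end{equation}

\begin{definition}\label{def:Q}
Let $x$ be a class of degree $q$ in the homology of a $\cG$-space. For $2s\leq q+n-1$ [for $s\leq q+n-1$], put
\[
\tQ^s(x)=(-1)^s\nu(q)\,\mu_*(a_d\wr x),\quad d=(2s-q)(p-1)
\qquad[\tQ^s(x)=\mu_*(a_d\wr x),\ d=s-q],
\]
which is zero if $d<0$. If $d=N$, we call $\tQ^s$ the \emph{top operation} and also denote it by $\xi$. In formulas for $\tQ^s$ or $a_d$, we set $\delta=1$ if $d=N$ and $\delta=0$ otherwise.
\end{definition}

The same formula with $\theta$ and $e_d$ defines the additive operations $Q^s$. In sums such as $\sum_{i+j=s}\tQ^i(x)\tQ^j(y)$, we omit the terms in which some factor has $d<0$. The remaining terms will always be defined.

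For the top operation, the constant $(-1)^s\nu(q)$ does not depend on $q$, because $\nu(q+2)=-\nu(q)$. Call it $\kappa$ [put $\kappa=1$], and let
\[
\omega=\kappa\tr a_N\in H_N(F).
\]
By (W2) and Lemma~\ref{lm:classes}(i),
\begin{equation}\label{eq:sum}
\tQ^s\Bigl(\sum_\ell x_\ell\Bigr)=\sum_\ell\tQ^s(x_\ell)+\delta\sum_{[\bl]}\omega(x_{\ell_1},\ldots,x_{\ell_p}).
\end{equation}

We next identify $\omega$. Let $\alpha_{ij}\in H^{n-1}(F)$ be the pullback of the dual of $\iota$ along the map $F\to\cG(2)$ which retains the inputs $i$ and $j$. These classes generate $H^*(F)$. We have $\alpha_{ji}=(-1)^n\alpha_{ij}$, and a monomial in them vanishes unless its edges $ij$ form a forest \cite{CLM,Sin}.

Let $T$ be a tree with vertex set $I$, rooted at $1$. Write $f(j)$ for the parent of $j$ and $h_T(j)$ for the number of descendants of $j$, counting $j$ itself. Put $\alpha_T=\alpha_{f(2)2}\cdots\alpha_{f(p)p}$.

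\begin{proposition}\label{prop:omega}
The operations $\tQ^s$ and $\xi$ agree with those of Cohen. Moreover,
\[
\omega=-\sum_{\sigma\in\Sigma_{p-1}}\sgn(\sigma)^{n-1}\sigma b_0
\qquad\text{and}\qquad
\langle\alpha_T,\omega\rangle=\prod_{j=2}^p h_T(j)^{-1}.
\]
\end{proposition}

\begin{proof}
Cohen uses the formula of Definition~\ref{def:Q} with a class in $H_d^{\Sigma_p}(F;\sgn^q)$ lifting the image of $e_d$ in $H_d(\Sigma_p;\sgn^q)$ \cite[\S III.5]{CLM}. He proves that the operations are additive for $d<N$ and that $\xi$ satisfies Jacobson's formula for a sum \cite[Theorems~III.1.1 and~III.1.3]{CLM}. In particular, the part of $\xi(x+y)$ which is linear in $x$ is $b_0(x,y,\ldots,y)$. (His bracket differs from ours by a sign, which occurs here $p-1$ times.)

For $d=0$ or $p=2$ the lift is unique. Otherwise, since $\pi$ is a Sylow subgroup, Lemma~\ref{lm:classes} shows that Cohen's operation and ours differ by $x\mapsto b(x,\ldots,x)$ for some $b\in H_d(F)$. If $d=N$, then $q+n$ is odd, so $\{x,x\}=0$ and the difference vanishes. If $d<N$, the difference is additive by \eqref{eq:sum}. Polarizing it on $p$ free generators gives $\sum_{\sigma\in\Sigma_p}\sgn(\sigma)^q\sigma b=0$. By \eqref{eq:free}, the $\F_p[\Sigma_p]$-module $H_d(F)\otimes\sgn^q$ is projective, so $b$ vanishes in its coinvariants. The difference is again zero.

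By Lemma~\ref{lm:classes}(i), we have $\omega=c\sum_{\sigma\in\Sigma_{p-1}}\sgn(\sigma)^{n-1}\sigma b_0$ for some $c\in\F_p$. Let $x$ and $y$ be free generators of degree $n-1$. By \eqref{eq:sum}, the part of $\xi(x+y)$ which is linear in $x$ is
\[
\omega(x,y,\ldots,y)=c\,(p-1)!\;b_0(x,y,\ldots,y).
\]
Since $b_0(x,y,\ldots,y)\neq0$, we get $c=-1$.

The class $b_0$ is the image of $\iota\times\cdots\times\iota$ under an iterated composition map $\cG(2)^{p-1}\to F$. Label the factors $p,\ldots,2$, starting with the outermost bracket. For $i<j$, the class $\alpha_{ij}$ pulls back to the generator of the factor $j$. Hence $\langle\alpha_T,b_0\rangle$ vanishes unless $j\mapsto\max(j,f(j))$ permutes $\{2,\ldots,p\}$. This happens exactly when $f(j)<j$ for all $j$, and then the pairing is $1$. Call such trees increasing.

Since $\sigma\alpha_T=\sgn(\sigma)^{n-1}\alpha_{\sigma T}$ for $\sigma\in\Sigma_{p-1}$, the number $-\langle\alpha_T,\omega\rangle$ counts the increasing relabellings of $T$. There are $(p-1)!/\prod_{j\geq2}h_T(j)$ of them, by the hook length formula for trees \cite[\S5.1.4, Exercise~20]{Knu}. Wilson's theorem finishes the proof.
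\end{proof}

Cohen's remaining operation $\zeta$ is defined in terms of $\beta$, $\xi$ and the bracket \cite[Theorem~III.1.3]{CLM}. Like $\beta\tQ^s$, it therefore needs no separate treatment.

Let $K$ be a finite $\pi$-set, and let $\pi$ act on $F^K$ by $(tg)_{tS}=t(g_S)$. Let $\Pi(K)$ be the $\pi$-set of families $\bU=(U_S)_{S\in K}$ of partitions of $I$ with $\sum_S\rk U_S=p-1$. For the diagonal $\Delta\colon F\to F^K$, the decomposition \eqref{eq:partitions} gives
\begin{equation}\label{eq:omegaU}
\Delta_*\omega=\sum_{\bU\in\Pi(K)}\omega_\bU,\qquad\omega_\bU\in\bigotimes_{S\in K}H_{U_S},\qquad t\omega_\bU=\omega_{t\bU}.
\end{equation}
Proposition~\ref{prop:omega} makes these classes explicit. Choose for each $S$ a monomial in the $\alpha_{ij}$ whose edges form a forest with components $U_S$. The tensor product of these monomials pairs with $\omega_\bU$ to give $\pm\prod_j h_T(j)^{-1}$ if their cup product is $\pm\alpha_T$, and zero if their edges do not form a tree.

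\begin{lemma}\label{lm:coprod}
Let $K_0$ be a two-element set with trivial action. For $\bU\in\Pi(K_0)$, let $\tilde\omega_\bU$ be the image of $\omega_\bU$ in $H^\pi_*(F)\otimes H^\pi_*(F)$. Then
\[
\psi(a_d)=\sum_{d_1+d_2=d}a_{d_1}\otimes a_{d_2}+\delta\kappa^{-1}\sum_{[\bU]}\tilde\omega_\bU .
\]
The last sum is annihilated by $\rho\otimes1$ and by $1\otimes\rho$.
\end{lemma}

\begin{proof}
A pair $\bU$ lies in a free orbit exactly when both partitions have positive rank. This gives the last assertion. It also shows that the two sides of the formula agree in bidegrees $(0,d)$ and $(d,0)$.

In the other bidegrees, both degrees lie strictly between $0$ and $N$. In such degrees, a class killed by $\rho$ and by $\tr$ is zero, by Lemma~\ref{lm:classes} and \eqref{eq:free}. Dually, the cohomology of $F_{h\pi}$ in these degrees is spanned by classes $v$ pulled back from $B\pi$ and by transfers $\tr^*\alpha$ with $\alpha\in H^*(F)$. We evaluate both sides on tensor products of such classes.

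On $v\otimes v'$, both sides give $\langle vv',e_d\rangle$. On $v\otimes\tr^*\alpha$, the left side vanishes because $v\cdot\tr^*\alpha=0$ by the projection formula. The right side vanishes by Lemma~\ref{lm:classes}(i) and the last assertion. The case $\tr^*\alpha\otimes v$ is symmetric.

On $\tr^*\alpha\otimes\tr^*\alpha'$, the left side is
\[
\langle\tr^*(\alpha\cdot\Nm\alpha'),a_d\rangle
=\delta\kappa^{-1}\langle\alpha\otimes\Nm\alpha',\Delta_*\omega\rangle
=\delta\kappa^{-1}\sum_{[\bU]}\langle\Nm\alpha\otimes\Nm\alpha',\omega_\bU\rangle,
\]
where the second equality uses \eqref{eq:omegaU}. This is the value of the right side, since the terms $a_{d_1}\otimes a_{d_2}$ contribute zero by Lemma~\ref{lm:classes}(i).
\end{proof}

\section{The mixed Adem relations}\label{sec:adem}

We now evaluate the multiplicative operations on classes $r\circ x$. The space $C(\pt)\simeq\bigsqcup_kB\Sigma_k$ has an $E_\infty$-structure coming from Cartesian products of finite sets. For $r\in\cR$ and any $i$, we let $\tQ^i(r)$ denote the Dyer--Lashof operation of that structure. The following result shows that this is consistent with Definition~\ref{def:Q}.

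\begin{proposition}\label{prop:gmap}
The map \eqref{eq:action} is a map of $\cG$-spaces. Up to homotopy, the structure map $\cG(k)\times_{\Sigma_k}C(\pt)^k\to C(\pt)$ factors through the structure map $E\Sigma_k\times_{\Sigma_k}C(\pt)^k\to C(\pt)$ of the Cartesian $E_\infty$-structure.
\end{proposition}

\begin{proof}
The first claim is \eqref{eq:dist} with $x_{i,b}$ independent of $b$. For the second, recall that $C(\pt)$ classifies finite covering spaces. The $\cG$-structure on $C(\pt)$ is induced by $\lambda$. By the equivariance of $\lambda$, both maps classify the covering whose fibre over a point labelled by finite sets $B_1,\ldots,B_k$ is $\prod_iB_i$.
\end{proof}

\begin{theorem}[Mixed Adem relations]\label{thm:adem}
Let $X$ be an $E_n$--ring space, let $x,y\in H_*(X)$, and let $r\in\cR$. Then
\begin{align}
(r\circ x)\circ y&=r\circ(x\circ y),\label{eq:adem1}\\
\{r\circ x,y\}&=(-1)^{(n-1)|r|}\,r\circ\{x,y\},\label{eq:adem2}\\
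\tQ^s(r\circ x)&=\sum_{i+j=s}\tQ^i(r)\circ\tQ^j(x).\label{eq:adem3}
\end{align}
The last formula holds whenever its left side is defined, including for the top operation.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:gmap}, we may compute in the $\cG$-space $C(\pt)\times X$. Note that $y=[1]\circ y$, where $[1]\in H_0(\Sigma_1)$ is the multiplicative unit of $\cR$. For $b\in H_*(\cG(2))$ we have $b(r,[1])=\varepsilon(b)r$, and therefore
\[
b(r\times x,[1]\times y)=\sum\pm\, b'(r,[1])\times b''(x,y)=(-1)^{|b||r|}\,r\times b(x,y).
\]
This proves \eqref{eq:adem1} and \eqref{eq:adem2}.

By Proposition~\ref{prop:gmap}, the structure map of $C(\pt)\times X$ in arity $p$ factors up to homotopy as
\[
\bigl(F\times(C(\pt)\times X)^p\bigr)_{h\pi}\longrightarrow (C(\pt)^p)_{h\pi}\times(F\times X^p)_{h\pi}\longrightarrow C(\pt)\times X.
\]
Lemma~\ref{lm:coprod} gives $(\rho\otimes1)\psi(a_d)=\sum e_{d_1}\otimes a_{d_2}$, even for $d=N$. Hence, by (W3),
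\[
\mu_*(a_d\wr(r\times x))=\sum_{d_1+d_2=d}\pm\,\mu_*(e_{d_1}\wr r)\times\mu_*(a_{d_2}\wr x).
\]
For $p=2$ this is \eqref{eq:adem3}. For $p$ odd, the sign is $(-1)^{m|r||x|}$. By Lemma~\ref{lm:classes}(ii), only the terms with $d_1=(2i-|r|)(p-1)$ and $d_2=(2j-|x|)(p-1)$ survive, and for these $i+j=s$. Multiply by $(-1)^s\nu(|r|+|x|)$ and apply \eqref{eq:nu}.
\end{proof}

\begin{corollary}
For $x,y\in H_*(X)$, we have $\{Q^kx,y\}=\sum_{i\geq0}Q^{k+i}\{x,P^i_*y\}$.
\end{corollary}

\begin{proof}
Form the series $E=\sum_k(-\tau)^kE^0_k$, $Q=\sum_k\tau^kQ^k$ and $P=\sum_i\tau^{-i}P^i_*$. By \cite[Proposition~8]{Lah}, $E\circ z=QPz$ for all $z$. Since $P\iota=\iota$, the operator $P$ preserves brackets. Thus \eqref{eq:adem2} gives
\[
\{Qx,y\}=\{E\circ P^{-1}x,y\}=E\circ\{P^{-1}x,y\}=Q\{x,Py\}.\qedhere
\]
\end{proof}

\begin{remark}
The classes $\tQ^i(r)$ in \eqref{eq:adem3} do not depend on $n$. They are determined by \cite[Proposition~6, Remark~89 and Theorem~90]{Lah}. To evaluate $\tQ^sQ^kx$, invert \eqref{eq:EQ} to write $Q^kx$ as a sum of classes $E^0_j\circ x_j$, and apply \eqref{eq:sum} and Theorem~\ref{thm:adem}. For the top operation, \eqref{eq:sum} introduces bracket terms. The use of $E$-operations is what keeps such terms out of \eqref{eq:adem3}.

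Proposition~\ref{prop:gmap} also gives \eqref{eq:lah} for all $n$ and all $r_1\in H_*(\cG(k)/\Sigma_k)$, by restricting the structure maps to diagonals. For $n=\infty$ this is \cite[Theorem~86]{Lah}.
\end{remark}

\section{The mixed Cartan formulas}\label{sec:cartan}

In this section, we evaluate the multiplicative operations on additive products. Let $K$ be the $\pi$-set of subsets of $I$. Its fixed set is $K_0=\{\emptyset,I\}$, and $\pi$ acts freely on $K_1=K\setminus K_0$.

We need two maps. In both, the outer product and powers refer to the additive structure. The first is
\[
w\colon X^2\longrightarrow X,\qquad w(x,y)=\prod_{k=1}^{p-1}\bigl(x^{\circ(p-k)}\circ y^{\circ k}\bigr)^{\frac1p\binom pk}.
\]
The second is $\Psi\colon F^K\times(X^4)^p\to X$, given by
\begin{equation}\label{eq:Psi}
\Psi\bigl((g_S)_S,(x'_i,x''_i,y'_i,y''_i)_i\bigr)=\prod_{S\in K}\mu(g_S;z_{S,1},\ldots,z_{S,p}),
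\qquad
z_{S,i}=\begin{cases}
x'_i&S=\emptyset,\\
x''_i&S\in K_1,\ i\notin S,\\
y'_i&S\in K_1,\ i\in S,\\
y''_i&S=I.
\end{cases}
\end{equation}
The induced maps $w_*$ and $\Psi_*$ are given by the same formulas. One replaces $\mu(g_S;-)$ by the operation of a class in $H_*(F)$, replaces the occurrences of a repeated variable by the components of its iterated coproduct, and inserts Koszul signs. Thus they involve only $\psi$, the two products and the bracket.

\begin{theorem}[Mixed Cartan formulas]\label{thm:cartan}
Let $X$ be an $E_n$--ring space, and let $x,y,z\in H_*(X)$. Then
\begin{equation}\label{eq:cartan1}
\{xy,z\}=\sum(-1)^{|y||z'|}\Bigl(\{x,z'\}(y\circ z'')+(-1)^{(n-1)(|x|+|z'|)}(x\circ z')\{y,z''\}\Bigr).
\end{equation}
Choose any finite expression $\psi(x)\otimes\psi(y)=\sum_{\ell\in L}u_\ell$, where each $u_\ell=x'_\ell\otimes x''_\ell\otimes y'_\ell\otimes y''_\ell$ has degree $|x|+|y|$. Then, whenever the left side is defined,
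\begin{equation}\label{eq:cartan2}
\tQ^s(xy)=\sum_{\ell\in L}\ \sum_{i+j+k=s}\tQ^i(x'_\ell)\;Q^j\bigl(w_*(x''_\ell\otimes y'_\ell)\bigr)\;\tQ^k(y''_\ell)\;+\;\delta D,
\end{equation}
where
\begin{equation}\label{eq:D}
D=\sum_{[\bU,\bl]}\Psi_*(\omega_\bU\otimes u_{\ell_1}\otimes\cdots\otimes u_{\ell_p})
\end{equation}
is summed over the free $\pi$-orbits in $\Pi(K)\times L^p$.
\end{theorem}

The map $\Psi$ is $\pi$-invariant up to homotopy, so the summands of \eqref{eq:D} do not depend on the choice of representatives. Summing over all of $\Pi(K)\times L^p$ would give the expansion of $\omega(xy,\ldots,xy)$ by distributivity. Each free orbit contributes $p$ equal terms to that expansion, and $D$ keeps one of them.

We prove the theorem after two lemmas. Fix a set $O$ of orbit representatives in $K_1$ and a $\pi$-fixed point $(g^0_S)\in F^{K_1}$. Such a point exists because $K_1$ is free. It defines an equivariant inclusion $\inc\colon F^{K_0}\to F^K$.

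\begin{lemma}\label{lm:diag}
In $H^\pi_d(F^K)$, we have
\[
\Delta_*a_d=\inc_*\hat a_d+\delta\kappa^{-1}\sum_{[\bU]}\overline{\omega_\bU},\qquad\bU\in\Pi(K),
\]
for a class $\hat a_d\in H^\pi_d(F^{K_0})$ whose image in $H^\pi_*(F)\otimes H_*(\pi)\otimes H^\pi_*(F)$ is
\[
\sum_{d_1+d_2+d_3=d}a_{d_1}\otimes e_{d_2}\otimes a_{d_3}.
\]
\end{lemma}

\begin{proof}
This is clear for $n=\infty$, so suppose $n$ is finite. Regard $\Pi(K_0)$ as the set of $\bU\in\Pi(K)$ with $\rk U_S=0$ for all $S\in K_1$. If $\bU\in\Pi(K)$ is fixed, then $\sum_{S\in K_1}\rk U_S$ is divisible by $p$ and at most $p-1$. Hence $\pi$ acts freely on $\Pi(K)\setminus\Pi(K_0)$. Let $\Delta^0\colon F\to F^{K_0}$ be the diagonal. We claim that the class
\[
a=\Delta_*a_d-\inc_*\Delta^0_*a_d-\delta\kappa^{-1}\sum_{[\bU],\ \bU\notin\Pi(K_0)}\overline{\omega_\bU}
\]
vanishes.

Put $V=F^O$. The coordinates $(t^{-i}g_{t^iS})_{S\in O}$, for $i\in I$, identify $F^{K_1}$ with $V^p$, on which $\pi$ acts by cyclic permutation. The space $V$ is connected and has no reduced homology below degree $n-1$. Since
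\[
d\leq N<p(n-1),
\]
the summands $H^\pi_*(F^{K_0})\wr y$ of (W1) with $|y|>0$ are zero in degree $d$. The summand with $|y|=0$ is the image of $\inc_*$. It follows that a class in $H^\pi_d(F^K)$ vanishes if both its projection to $H^\pi_d(F^{K_0})$ and its transfer vanish.

The projection of $a$ is zero, because each $\omega_\bU$ in the sum has a factor of positive degree indexed by $K_1$. The transfer of $a$ is zero by Lemma~\ref{lm:classes}(i) if $d<N$. If $d=N$, it is
\[
\kappa^{-1}\Bigl(\sum_{\bU\in\Pi(K)}\omega_\bU-\sum_{\bU\in\Pi(K_0)}\omega_\bU-\sum_{[\bU],\ \bU\notin\Pi(K_0)}\Nm\omega_\bU\Bigr)=0.
\]
This proves the claim.

Now put $\hat a_d=\Delta^0_*a_d-\delta\kappa^{-1}\sum_{[\bU]}\overline{\omega_\bU}$, summed over the free orbits in $\Pi(K_0)$. The image of $\Delta^0_*a_d$ in the triple tensor product is $(1\otimes\rho\otimes1)(\psi\otimes1)\psi(a_d)$. We have $(1\otimes\rho)\psi(\bar b)=\bar b\otimes e_0$, so two applications of Lemma~\ref{lm:coprod} show that $\hat a_d$ has the stated image.
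\end{proof}

For a finite $\pi$-set $J$, an equivariant map $E\pi\to\cC(J)$ exists and is unique up to equivariant homotopy. It gives a map $\theta\colon(X^J)_{h\pi}\to X$. Let $\Theta_1\colon((X^2)^p)_{h\pi}\to X$ be the composite of $\theta$, for $J=K_1$, with the map induced by
\begin{equation}\label{eq:middle}
(X^2)^p\longrightarrow X^{K_1\times I}\longrightarrow X^{K_1},\qquad
(x_i,y_i)_i\longmapsto(z_{S,i})_{S,i}\longmapsto\bigl(\mu(g^0_S;z_{S,1},\ldots,z_{S,p})\bigr)_S .
\end{equation}
Here $z_{S,i}=y_i$ if $i\in S$, and $z_{S,i}=x_i$ otherwise.

\begin{lemma}\label{lm:middle}
For $z\in H_*(X^2)$, we have $\Theta_{1*}(e_d\wr z)=\theta_*(e_d\wr w_*z)$.
\end{lemma}

\begin{proof}
Let $J=K_1\times I$, with the diagonal action. A set $J'$ of orbit representatives identifies $X^J$ with $(X^{J/\pi})^p$, the $i$-th coordinate being restriction to $t^iJ'$. For $u\in H_*(X^{J/\pi})$, we obtain a class $e_d\wr u\in H^\pi_*(X^J)$.

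This class does not depend on $J'$. Indeed, it is additive in $u$ by (W2), so we may assume that $u$ is a cross product of classes $u_o$, $o\in J/\pi$. The class is then represented by a shuffle product with the same cycle $u_o$ in all $p$ positions of the orbit $o$. Changing $J'$ permutes these positions cyclically, which leaves the shuffle product unchanged.

For $J'=K_1\times\{p\}$, the first map of \eqref{eq:middle} is the $p$-th power of a map $f_1\colon X^2\to X^{J/\pi}$. The coordinate of $f_1(x,y)$ at the orbit $[S,i]$ is $y$ if $i\in S$ and $x$ otherwise. For $J'=O\times I$, the second map is the $p$-th power of
\[
f_2\colon X^{J/\pi}\longrightarrow X^O,\qquad f_2(z)=\bigl(\mu(g^0_S;z_{[S,1]},\ldots,z_{[S,p]})\bigr)_{S\in O}.
\]
By associativity of the $\cC$-action, $\theta\colon((X^O)^p)_{h\pi}\to X$ factors up to homotopy through the $p$-th power of the additive product $f_3\colon X^O\to X$. Therefore
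\[
\Theta_{1*}(e_d\wr z)=\theta_*\bigl(e_d\wr(f_3f_2f_1)_*z\bigr).
\]
Finally $f_3f_2f_1\simeq w$, because $F$ is connected and $O$ contains $\frac1p\binom pk$ sets of size $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cartan}]
By \eqref{eq:dist} and the contractibility of $\cC(2)$, the maps $\mu(g;xy,z)$ and $\mu(g;x,z)\mu(g;y,z)$ from $\cG(2)\times X^3$ to $X$ are homotopic. Since $\iota$ is primitive, \eqref{eq:cartan1} follows.

The factors of the product \eqref{eq:Psi} are the coordinates of an equivariant map $F^K\times(X^4)^p\to X^K$. Composing with $\theta$ gives
\[
\Theta\colon\bigl(F^K\times(X^4)^p\bigr)_{h\pi}\longrightarrow X,
\]
whose restriction to $F^K\times(X^4)^p$ is homotopic to $\Psi$. Let $c_2\in\cC(2)$ define the additive product. Then \eqref{eq:dist} says that
\[
\mu(g;x_1y_1,\ldots,x_py_p)=\theta\bigl(\lambda(g;c_2,\ldots,c_2);(\mu(g;z_{S,1},\ldots,z_{S,p}))_{S\in K}\bigr),
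\]
where $z_{S,i}$ is as in \eqref{eq:Psi} with $x_i'=x_i''=x_i$ and $y_i'=y_i''=y_i$. The map $g\mapsto\lambda(g;c_2,\ldots,c_2)$ is equivariant, and any two equivariant maps $E\pi\times F\to\cC(K)$ are equivariantly homotopic. By naturality of $\wr$, we conclude that
\[
\mu_*(a_d\wr xy)=\Theta_*\Bigl(\Delta_*a_d\wr\sum_\ell u_\ell\Bigr).
\]

Expand the right side by (W2), noting that $\tr\Delta_*a_d=\delta\kappa^{-1}\sum_\bU\omega_\bU$. The cross terms are $\delta\kappa^{-1}$ times the summands of \eqref{eq:D} with $\bl$ nonconstant. Apply Lemma~\ref{lm:diag} to the remaining terms $\Delta_*a_d\wr u_\ell$. Its correction terms are $\delta\kappa^{-1}$ times the summands of \eqref{eq:D} with $\bl$ constant. Hence
\begin{equation}\label{eq:step}
\mu_*(a_d\wr xy)=\sum_\ell\Theta_*(\inc_*\hat a_d\wr u_\ell)+\delta\kappa^{-1}D.
\end{equation}

The decomposition $K=\{\emptyset\}\sqcup K_1\sqcup\{I\}$ shows that the restriction of $\Theta$ along $\inc$ is homotopic to the composite of
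\[
\bigl(F^{K_0}\times(X^4)^p\bigr)_{h\pi}\longrightarrow(F\times X^p)_{h\pi}\times((X^2)^p)_{h\pi}\times(F\times X^p)_{h\pi}
\xrightarrow{\mu\times\Theta_1\times\mu}X^3
\]
with the additive product. By (W3) and Lemmas~\ref{lm:diag} and~\ref{lm:middle},
\[
\Theta_*(\inc_*\hat a_d\wr u_\ell)=\sum_{d_1+d_2+d_3=d}\pm\,
\mu_*(a_{d_1}\wr x'_\ell)\;\theta_*\bigl(e_{d_2}\wr w_*(x''_\ell\otimes y'_\ell)\bigr)\;\mu_*(a_{d_3}\wr y''_\ell).
\]
For $p=2$, this proves \eqref{eq:cartan2}. For $p$ odd, the sign is $(-1)^{m(q_1q_2+q_1q_3+q_2q_3)}$, where $q_1,q_2,q_3$ are the degrees of $x'_\ell$, $x''_\ell\otimes y'_\ell$ and $y''_\ell$. Multiply \eqref{eq:step} by $(-1)^s\nu(|xy|)$, which equals $\kappa$ when $\delta=1$. Lemma~\ref{lm:classes}(ii) and \eqref{eq:nu} then give \eqref{eq:cartan2}, as in the proof of Theorem~\ref{thm:adem}.
\end{proof}

\begin{remark}
For $n=\infty$, expanding $Q^j(w_*(x''\otimes y'))$ by the additive Cartan formula turns \eqref{eq:cartan2} into \cite[Theorem~II.2.5]{CLM}. Its translation into $E$-operations is \cite[Theorem~87]{Lah}.
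\end{remark}

\begin{example}
Let $p=2$, and order $L$. Then $w(x,y)=x\circ y$ and $\omega=\iota$, and
\begin{align*}
D={}&\sum_{k,\ell}(x'_k\circ x'_\ell)(y'_k\circ x''_\ell)\{x''_k,y'_\ell\}(y''_k\circ y''_\ell)\\
&+\sum_{k<\ell}\Bigl(\{x'_k,x'_\ell\}(y''_k\circ y''_\ell)+(x'_k\circ x'_\ell)\{y''_k,y''_\ell\}\Bigr)(y'_k\circ x''_\ell)(x''_k\circ y'_\ell).
\end{align*}
If $x$ and $y$ are primitive and $s=|x|+|y|+n-1$, we obtain
\[
\xi(xy)=\sum_{i+k=s}\tQ^i(x)\tQ^k(y)+Q^s(x\circ y)+\{x,y\}(x\circ y).
\]
\end{example}

\begin{proposition}\label{prop:sharp}
For every prime $p$ and every finite $n\geq2$, there are an $E_n$--ring space $X$ and primitive classes $x,y\in H_*(X)$ such that $\xi(xy)$ is defined and $D\neq0$. Here $D$ is formed from $\psi(x)=x\otimes1+1\otimes x$ and $\psi(y)=y\otimes1+1\otimes y$.
\end{proposition}

\begin{proof}
Let $Z=S^{n-1}\vee S^2$, with fundamental classes $x$ and $y$. Let $X$ be the free $E_n$--ring space on $Z$ in which the basepoint is the additive unit. Additively, $X$ is the free $E_\infty$-space on the based space $M=\bigvee_k\cG(k)_+\wedge_{\Sigma_k}Z^{\wedge k}$ \cite[\S4]{MayWhat}. Thus $H_*(X)$ contains the free graded commutative algebra on $\tilde H_*(M)$ \cite[Theorem~I.4.1]{CLM}. The vector space $\tilde H_*(M)$ is graded by degree and by the numbers of occurrences of $x$ and $y$.

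By \eqref{eq:dist} with some $B_i$ empty, a class $b(z_1,\ldots,z_p)$ of positive degree vanishes if some $z_i$ is $1$. Expand \eqref{eq:D} into products indexed by $K$. For each position $i\in I$, exactly one factor receives $x$ in that position and exactly one receives $y$; all others receive $1$. In a nonzero term there are therefore exactly two factors of positive degree, and they are indexed by complementary subsets of $I$.

Consider the terms in which one of these factors has a single $y$ and $p-1$ brackets. They come from the pairs $(\bU,\bl)$ with $\rk U_S=p-1$ for a singleton $S$ and with every $u_{\ell_i}$ equal to $1\otimes x\otimes y\otimes1$. These pairs form one free orbit. By Proposition~\ref{prop:omega}, it contributes
\[
\pm\, b_0(y,x,\ldots,x)\cdot(x\circ y^{\circ(p-1)}).
\]
Each factor lies in a summand of $\tilde H_*(M)$ given by $\Sigma_{p-1}$-coinvariants. The first is nonzero because $H_N(F)$ is free on $b_0$, and the second because $|y|$ is even. They are linearly independent, so their product is nonzero. The gradings show that no other term can cancel it.
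\end{proof}

\section{The homology of free \texorpdfstring{$E_n$}{En}--ring spaces}\label{sec:free}

Our last goal is to show that the relations found above are complete. We first define the algebraic structure which they describe.

An \emph{allowable $AR$-Hopf algebra} \cite[\S I.2]{CLM} is a commutative and cocommutative bialgebra which is a direct sum of connected coalgebras. It carries an unstable action of the Steenrod operations and Dyer--Lashof operations $Q^s$, subject to the identities of \cite[Theorem~I.1.1]{CLM}. No antipode is required. We call morphisms of such objects \emph{additive morphisms}.

By \cite[Theorem~I.4.1]{CLM}, every coalgebra map from $H_*(M)$ to such an object $A$ which commutes with Steenrod operations extends uniquely to an additive morphism $H_*(CM)\to A$. In particular, a grouplike element $[1]\in A$ determines an additive morphism $\eta\colon\cR\to A$.

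\begin{definition}\label{def:semiring}
A \emph{multiplicative structure} on a graded vector space consists of an action of the operad $H_*(\cG)$ and of functions $\tQ^s$, defined in the range of Definition~\ref{def:Q}, which vanish for $d<0$ and satisfy \eqref{eq:sum}.

An \emph{$n$-semiring} is an allowable $AR$-Hopf algebra with a multiplicative structure such that:
\begin{enumerate}
\item[(i)] the product $\circ$ and the unit $[1]$ are coalgebra maps commuting with Steenrod operations;
\item[(ii)] formulas \eqref{eq:semiring}, \eqref{eq:EQ}, \eqref{eq:adem2}, \eqref{eq:adem3}, \eqref{eq:cartan1} and \eqref{eq:cartan2} hold, where $r\circ x$ means $\eta(r)\circ x$.
\end{enumerate}
\end{definition}

For an $E_n$--ring space $X$ we have $\eta(r)=r\circ[1]$, and so $r\circ x=\eta(r)\circ x$ by \eqref{eq:adem1}. Theorems~\ref{thm:adem} and~\ref{thm:cartan} therefore show that $H_*(X)$ is an $n$-semiring.

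\begin{theorem}[Completeness]\label{thm:complete}
Let $M$ be a $\cG$-space and $A$ an $n$-semiring. Let $f\colon H_*(M)\to A$ be a coalgebra map preserving the Steenrod operations and the multiplicative structure.
\begin{enumerate}
\item[(i)] The map $f$ extends uniquely to a morphism of $n$-semirings $H_*(CM)\to A$.
\item[(ii)] Let $CM\to X$ be a map of $E_n$--ring spaces which identifies $H_*(X)$ with the localization $H_*(CM)[\pi_0(CM)^{-1}]$ for the additive product. If the grouplike elements of $A$ are invertible for the additive product, then $f$ extends uniquely to a morphism of $n$-semirings $H_*(X)\to A$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $\phi\colon H_*(CM)\to A$ be the unique additive morphism extending $f$. We must show that $\phi$ preserves the multiplicative structure. We have $\phi\eta=\eta$, since both are additive morphisms preserving $[1]$. By \eqref{eq:EQ} and its Bockstein, $\phi$ commutes with the operations $E^\epsilon_k\circ{}$.

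Say that the classes in $H_*(\cC(k)\times_{\Sigma_k}M^k)$ have weight $k$. The classes of a given weight form a subcoalgebra. Weight $0$ is spanned by $1$, and weight $1$ is $H_*(M)$. Every class of weight at least $2$ is a linear combination of classes
\begin{equation}\label{eq:span}
x_1x_2\qquad\text{and}\qquad E^\epsilon_k\circ x_1,
\end{equation}
where $x_1$ and $x_2$ have smaller positive weight \cite[Theorem~45]{Lah}.

First we prove $\phi(x\circ y)=\phi(x)\circ\phi(y)$ by induction on the sum of the weights. If one weight is $0$, use the second formula in \eqref{eq:semiring}. If both are $1$, use the hypothesis on $f$. Otherwise we may assume by commutativity that $x$ has one of the forms \eqref{eq:span}. The first form is handled by \eqref{eq:semiring} and induction. For the second,
\[
\phi\bigl((E^\epsilon_k\circ x_1)\circ y\bigr)=E^\epsilon_k\circ\phi(x_1\circ y)=E^\epsilon_k\circ\phi(x_1)\circ\phi(y)=\phi(x)\circ\phi(y).
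\]
In particular, $\phi$ commutes with the action of $\cR$.

The same induction applies to the bracket, using its symmetry up to sign together with \eqref{eq:cartan1} and \eqref{eq:adem2}. In weight $0$, we have $\{1,y\}=1\circ\{[1],y\}=0$ in every $n$-semiring. Hence $\phi$ preserves the action of $H_*(\cG)$, and so it commutes with $\omega$, $w_*$ and $\Psi_*$.

Finally, call $x$ good if $\phi\tQ^s(x)=\tQ^s\phi(x)$ for all $s$ for which this is defined. By \eqref{eq:sum}, the good classes of a given degree form a subspace. Classes of weight $1$ are good. By \eqref{eq:adem3}, if $x$ is good then so is $r\circ x$; in particular $1=1\circ[1]$ is good. Suppose that all classes of the weights of $x_1$ and $x_2$ are good, and express $\psi(x_1)$ and $\psi(x_2)$ within those weights. Then $\phi$ carries formula \eqref{eq:cartan2} for $x_1x_2$ to the same formula for $\phi(x_1)\phi(x_2)$, so $x_1x_2$ is good. By induction on the weight, every class is good.

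(ii) The map $\phi$ extends uniquely to a ring map on $H_*(X)$. Let $H$ be the image of $H_*(CM)$ in $H_*(X)$. Every class has the form $xg^{-1}$ with $x\in H$ and $g\in\pi_0(CM)$. The additive Cartan formulas for $gg^{-1}=1$ and for $xg^{-1}$ show that the extension is an additive morphism.

Since $A$ is a sum of connected coalgebras and its grouplike elements are invertible, it has an antipode. Thus coalgebra maps into $A$ are invertible under convolution. Given $x\in H_*(X)$, choose $g$ with $xg\in H$, and consider
\[
(xg)\circ z=\sum(x\circ z')(g\circ z'').
\]
This shows that the maps $z\mapsto\phi(x\circ z)$ and $z\mapsto\phi(x)\circ\phi(z)$ on $H$ have the same convolution with the coalgebra map $z\mapsto\phi(g)\circ\phi(z)$. So they are equal. By commutativity, $\phi$ preserves $\circ$ whenever one argument lies in $H$. Repeating the argument with $z\in H_*(X)$ shows that it always does. The same two steps, with \eqref{eq:cartan1}, apply to the bracket.

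Now apply \eqref{eq:cartan2} to $gg^{-1}=1$ in $H_*(X)$ and to its image in $A$. The coefficient of $\tQ^s(g^{-1})$ is $\tQ^0(g)\,Q^0(w_*(g\otimes g^{-1}))$, which is grouplike and hence invertible. By induction on $s$, the class $g^{-1}$ is good. Another application of \eqref{eq:cartan2} shows that every $xg^{-1}$ is good.
\end{proof}

Take $M=GZ$. By \cite[Theorem~III.3.1]{CLM}, $H_*(GZ)$ is freely generated by $H_*(Z)$ under the multiplicative operations, subject to Cohen's relations. Theorem~\ref{thm:complete}(i) therefore shows that the homology of the free $E_n$--ring space $CGZ$ is the free object on $H_*(Z)$ among $n$-semirings satisfying Cohen's relations. Thus every identity among these operations which holds in all $E_n$--ring spaces follows from those of May and Cohen and those in Definition~\ref{def:semiring}.

Part (ii) gives the same conclusion in the presence of additive inverses. For the Steiner operad, it applies to the group completion $CM\to\Omega^\infty\Sigma^\infty(M_+)$; see \cite{MayWhat} and \cite[Theorem~I.4.2]{CLM}.

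\begin{remark}\label{rk:one}
For $n=1$, the multiplicative structure consists of the associative product $\circ$ and its unit. Proposition~\ref{prop:gmap} still holds. In $H_*(C(\pt)\times X)$ we have
\[
r\times x=(r\times[1])\circ([1]\times x)=\pm([1]\times x)\circ(r\times[1]),
\]
so $r\circ x=\eta(r)\circ x$ and $\eta(r)$ is central. Define a $1$-semiring by requiring this centrality, Definition~\ref{def:semiring}(i), formula \eqref{eq:EQ}, and \eqref{eq:semiring} on both sides. The parts of the proof of Theorem~\ref{thm:complete} which concern $\circ$, applied in each variable in turn, then prove the theorem for $n=1$.
\end{remark}

\end{document}
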